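# The noncommutative AM–GM inequality: sharp threshold and best constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recht and Ré conjectured that the average product of $m$ out of $n$ positive semidefinite matrices, sampled without replacement, has norm at most the $m$-th power of the norm of their mean. This is false in general, and we determine when and by how much. The inequality holds if and only if $n\ge N(m)$, where $N(m)=2m^2/\pi^2+O(m)$. This settles a problem left open by Zhong and disproves his conjectured constant $4/\pi^2$. We prove the case $m=4$ for all $n$. We also find the best constant in the inequality up to a factor polynomial in $m$. It is bounded exactly when $m=O(n^{2/3})$, and it equals $(e/2)^{n+O(\log n)}$ when $m=n$.

## 1. Introduction

Write $(n)_m=n(n-1)\cdots(n-m+1)$. For positive semidefinite matrices $A_1,\dots,A_n$ and $1\le m\le n$, put
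$$E_m=\frac1{(n)_m}\sum_{i_1,\dots,i_m\ \mathrm{distinct}}A_{i_1}\cdots A_{i_m}.$$
Let $C(n,m)$ be the least constant such that, in operator norm and in every dimension,
$$\|E_m\|\le C(n,m)\,\Big\|\frac1n\sum_iA_i\Big\|^m .$$
Equivalently, $C(n,m)=\sup\|E_m\|$ subject to $\sum_iA_i\preceq nI$. Clearly $C(n,m)\ge1$. We work with real matrices; the complex case follows by realification.

Recht and Ré [RR] conjectured that $C(n,m)=1$, to explain why randomized algorithms benefit from sampling without replacement.

### Previous results

- The conjecture holds for $m\le3$ (Recht–Ré [RR], Zhang [Zha], Lai–Lim [LL]).
- Lai and Lim [LL] disproved it for $m=n=5$ by semidefinite programming. They left $m=4$ open, checking $n=4,5$ numerically. De Sa [DS] found explicit counterexamples.
- Zhong [Zho] proved it for $n\ge2\lceil m/2\rceil^2$. Modifying De Sa's examples, he showed that it fails for $n<1/(1-\cos\frac{\pi}{m-1})$. Thus the optimal asymptotic constant $C_*$ in a sufficient condition $n\ge C_*m^2$ lies in $[2/\pi^2,1/2]$. He left its value open and conjectured $C_*=4/\pi^2$.
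- Albar, Junge and Zhao [AJZ] proved $C(n,m)\le m!\,n^m/(n)_m\le m^m$. The violating eigenvalues computed in [Zho] have modulus less than $e$, and I know of no earlier proof that $C(n,m)$ is unbounded.

The exponential bounds of Liu [Liu] concern a different inequality, in which norms are taken before averaging.

### New results

**Theorem 1 (threshold).**

(a) $C(n+1,m)\le C(n,m)$. Hence there is an integer $N(m)\ge m$ such that $C(n,m)=1$ if and only if $n\ge N(m)$.

(b) For $m\ge5$,
$$\frac1{1-\cos(\pi/m)}\le N(m)\le\left\lceil\frac2{\sin^2(\pi/(m+2))}\right\rceil .$$
In particular $N(m)=2m^2/\pi^2+O(m)$ and $C_*=2/\pi^2$.

(c) $N(4)=4$. So the conjecture holds for all $n\ge m$ exactly when $m\le4$.

It follows that the conjecture is true for $m\le\pi\sqrt{n/2}-3$ and false for $m\ge\pi\sqrt{n/2}$. For each $n$, at most three values of $m$ remain undecided.

For $0\le x\le1$ let
$$\Phi(x)=-\frac12\int_0^x\log(1-y^2)\,dy=\frac{x^3}6+\frac{x^5}{20}+\cdots .$$
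Then $\Phi(1)=1-\log2$ and $\Phi(x)\le(1-\log 2)x^3$.

**Theorem 2 (best constant).**

(a) For all $1\le m\le n$,
$$\frac{e^{n\Phi(m/n)}}{8m^{7/2}}\le C(n,m)\le e^{n\Phi(m/n)} .$$
In particular $C(n,n)^{1/n}\to e/2$.

(b) There is an absolute constant $c_0>0$ such that $\log C(n,m)\ge c_0m^3/n^2$ whenever $m^2\ge6n$.

Consequently, as $n\to\infty$, $C(n,m)$ stays bounded if and only if $m=O(n^{2/3})$, and tends to $1$ if and only if $m=o(n^{2/3})$.

### Method

The starting point is the work of Garcia and Volčič [GV] on Hunter's theorem. They use the fact that the Gram matrix of a fully symmetrized noncommutative polynomial factors through abelianization. A dimension-free operator inequality then becomes, with no loss, a problem about commutative polynomials, and permutation symmetry gives the sharp constant.

Up to normalization, $E_m$ is the fully symmetrized lift of the elementary symmetric polynomial. Here the Gram matrix is indefinite and the variables are constrained, so we abelianize one factor at a time. We then decompose using harmonic multilinear polynomials, a standard tool [FM] that also appears in [Zho]. The result is an exact reduction to a block tridiagonal recursion. The use of permutation symmetry in this problem was proposed in [LL].

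## 2. An exact reduction

An **$n$-chain** consists of finite-dimensional Euclidean spaces $M_k$ $(0\le k\le n/2)$ and $N_k$ $(0\le k<n/2)$, a unit vector $\xi\in M_0$, and linear maps $a_k:M_k\to N_k$ and $b_k:M_k\to N_{k-1}$ such that
$$(n-2k)\,a_k^*a_k+(n-2k+2)\,b_k^*b_k\preceq nI. \tag{1}$$
Spaces with other indices are zero. Start from $x_0(0)=\xi$ and $x_k(0)=0$ for $k>0$, and define
$$y_k(t+1)=a_kx_k(t)-b_{k+1}x_{k+1}(t),\qquad x_k(t+1)=a_k^*y_k(t+1)+b_k^*y_{k-1}(t+1). \tag{2}$$
Then $x_k(t)=0$ for $k>t$, and $y_k(t)=0$ for $k\ge t$. The **moments** of the chain are $\mu_m=\langle\xi,x_0(m)\rangle$.

**Theorem 3.** $C(n,m)$ is the supremum of $|\mu_m|$ over all $n$-chains.

### Harmonic polynomials

Consider real multilinear polynomials in commuting variables $\zeta_1,\dots,\zeta_n$, with the monomials orthonormal. Let $\mathsf D=\sum_i\partial_i$ and $\mathsf U=\mathsf D^*$. In degree $k$ we have $\mathsf{DU}-\mathsf{UD}=(n-2k)I$.

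Let $V_k$ be the kernel of $\mathsf D$ in homogeneous degree $k$. Let $V_k^i\subseteq V_k$ consist of the polynomials not involving $\zeta_i$, and let $\Pi_i$ be the orthogonal projection onto it. Since $|\mathsf Uh|^2=(n-2k)|h|^2$ on $V_k$, we have $V_k=0$ for $k>n/2$. Likewise $V_k^i=0$ for $k\ge n/2$. From now on $\partial_i$ is regarded as a map $V_k\to V^i_{k-1}$, and $\partial_i^*$ is the adjoint of this map.

For $S\subseteq[n]$, define $z_{k,S}\in V_k$ by $\langle z_{k,S},f\rangle=f(\mathbf 1_S)$. Put $z^i_{k,S}=\Pi_iz_{k,S}$. This vector does not depend on whether $i\in S$.

**Lemma 4.** Let $|S|=t$, $0\le k\le n/2$, and $\kappa_k=\sqrt{(n-2k+1)/(n-k+1)}$.

(i) On $V_k$,
$$\Pi_i+\tfrac{n-2k+2}{n-2k+1}\,\partial_i^*\partial_i=I,\qquad\sum_i\partial_i^*\partial_i=kI,\qquad\sum_i\Pi_i=(n-2k)\kappa_k^{-2}I.$$

(ii) If $k<n/2$, then $\partial_iz_{k+1,S}=\big(\mathbf 1_{i\in S}-\frac{t-k}{n-2k}\big)z^i_{k,S}$.

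(iii) If $i\in S$, then $z_{k,S}=z^i_{k,S}+\frac{n-t-k+1}{n-2k+1}\,\partial_i^*z^i_{k-1,S}$.

(iv) $\sum_{i\in S}\partial_i^*z^i_{k-1,S}=kz_{k,S}$ and $\sum_{i\in S}z^i_{k,S}=(t-k)\kappa_k^{-2}z_{k,S}$.

*Proof.* For $k<n/2$ and $h\in V_k^i$,
$$\partial_i^*h=\zeta_ih-\frac{\mathsf Uh}{n-2k}.$$
Indeed, $\mathsf D$ annihilates the right side, and $\mathsf Uh\perp V_{k+1}$. Evaluating at $\mathbf 1_S$, where $(\mathsf Uh)(\mathbf 1_S)=(t-k)h(\mathbf 1_S)$, gives (ii).

Applying $\partial_i$ instead gives $\partial_i\partial_i^*=\frac{n-2k-1}{n-2k}I$ on $V_k^i$. Use this with $k-1$ in place of $k$. Since the kernel of $\partial_i$ in $V_k$ is $V_k^i$, the first identity of (i) follows. The second says that $\sum_i|\partial_if|^2=k|f|^2$, and the third follows from the first two.

Part (iii) follows from (i) and (ii). The first identity in (iv) is Euler's identity at $\mathbf 1_S$. The second follows by summing (iii) over $i\in S$. ∎

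### Proof of Theorem 3

Given matrices $A_i$ on a space $H$ and a unit vector $\psi_\emptyset$, define
$$\psi_S=\sum_{i\in S}A_i\psi_{S\setminus i}.$$
Thus $\psi_S$ is the sum of all words with abelianization $\prod_{i\in S}\zeta_i$, applied to $\psi_\emptyset$. In particular $\sum_{|S|=m}\psi_S=(n)_mE_m\psi_\emptyset$.

**From matrices to a chain.** Suppose $\sum A_i\preceq nI$. Put $M_k=H\otimes V_k$, $N_k=\bigoplus_iH\otimes V_k^i$, $\xi=\psi_\emptyset$, and
$$a_k=\frac{(A_i^{1/2}\otimes\Pi_i)_i}{\sqrt{n-2k}},\qquad b_k=\frac{(A_i^{1/2}\otimes\partial_i)_i}{\sqrt{n-2k+1}},$$
with $a_k=0$ if $k=n/2$. By Lemma 4(i), the left side of (1) equals $\sum_iA_i\otimes I$. So this is an $n$-chain. Set
$$\tilde x_k(t)=\sum_{|S|=t}\psi_S\otimes z_{k,S},\qquad\tilde y_k(t+1)=\Big(\sum_{|S|=t,\ i\notin S}A_i^{1/2}\psi_S\otimes z^i_{k,S}\Big)_i .$$
Parts (ii) and (iii) of the lemma give, respectively,
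$$\tilde y_k(t+1)=\frac{n-t-k}{\sqrt{n-2k}}\,a_k\tilde x_k(t)-\sqrt{n-2k-1}\;b_{k+1}\tilde x_{k+1}(t),$$
$$\tilde x_k(t)=\sqrt{n-2k}\;a_k^*\tilde y_k(t)+\frac{n-t-k+1}{\sqrt{n-2k+1}}\,b_k^*\tilde y_{k-1}(t)\qquad(t\ge1).$$
Comparing with (2), induction on $t$ yields
$$\tilde x_k(t)=\frac{(n)_{t+k}}{\sqrt{(n)_{2k}}}\,x_k(t),\qquad\tilde y_k(t)=\frac{(n)_{t+k}}{\sqrt{(n)_{2k+1}}}\,y_k(t).$$
Hence $x_0(m)=E_m\xi$. As $E_m$ is symmetric, $C(n,m)\le\sup|\mu_m|$.

**From a chain to matrices.** Given an $n$-chain, put $H=\bigoplus_kM_k\otimes V_k$ and $\nu_k=\sqrt{(n-2k+2)/k}$ for $k\ge1$. Define $L_i:H\to\bigoplus_kN_k\otimes V_k^i$ by
$$L_i(x\otimes f)=\kappa_k\,a_kx\otimes\Pi_if+\nu_k\,b_kx\otimes\partial_if\qquad(x\in M_k,\ f\in V_k),$$
omitting the second term when $k=0$. Let $A_i=L_i^*L_i$.

The off-diagonal blocks of $\sum_iA_i$ vanish because $\sum_i\Pi_i\partial_if=\mathsf Df=0$. By Lemma 4(i), the $k$-th diagonal block is the left side of (1) tensored with $I$. So $\sum_iA_i\preceq nI$.

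Take $\psi_\emptyset=\xi\otimes1$, and put $p_0=1$ and $p_{k+1}=(k+1)\nu_{k+1}\kappa_kp_k$. We claim that
$$\psi_S=\sum_{k\le t}(t-k)!\,p_k\,x_k(t)\otimes z_{k,S}\qquad(|S|=t).$$
This is true for $t=0$. If it holds for $t$, then Lemma 4(ii) gives, for $i\notin S$,
$$L_i\psi_S=\sum_{k\le t}(t-k)!\,\kappa_kp_k\,y_k(t+1)\otimes z^i_{k,S\cup i}.$$
For $|S'|=t+1$, substitute this into $\psi_{S'}=\sum_{i\in S'}L_i^*L_i\psi_{S'\setminus i}$. Lemma 4(iv) gives the claim for $t+1$.

Therefore $\langle\psi_\emptyset,\psi_S\rangle=m!\,\mu_m$ for $|S|=m$, and so $\langle\psi_\emptyset,E_m\psi_\emptyset\rangle=\mu_m$. ∎

### Truncation and monotonicity

Arrange the spaces along a path $M_0,N_0,M_1,N_1,\dots$. By (2), $\mu_m$ is a sum over closed walks of length $2m$ starting at $M_0$. It is therefore unchanged if we set $M_k=0$ for $k>m/2$ and $N_k=0$ for $k\ge m/2$. This preserves (1), and **from now on chains are truncated in this way**.

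After division by $n$, the coefficients $1-2k/n$ and $1-(2k-2)/n$ of the nonzero terms in (1) are nondecreasing in $n$. So for $n\ge m$, a truncated $(n+1)$-chain is an $n$-chain. This proves the monotonicity in Theorem 1(a). Finiteness of $N(m)$ follows from parts (b) and (c), proved below, and the known cases $m\le3$.

### A normal form

Choose weights $W_0=1$ and $W_k\ge n/(n-2k)$ for $1\le k<m/2$. The remaining weights are irrelevant and may be taken to be $1$. Put
$$\alpha_k=a_k/\sqrt{W_k},\qquad\beta_k=b_k/\sqrt{W_{k-1}},\qquad v_k(t)=\sqrt{W_k}\,y_k(t).$$
By (1), the map $\Gamma_k=(\alpha_k,\beta_k):M_k\to N_k\oplus N_{k-1}$ is a contraction. Let $Q_k=\Gamma_k\Gamma_k^*$. Then $U_k=2Q_k-I$ is a **symmetric contraction**. Write
$$U_k\big(v_k(t),v_{k-1}(t)\big)=\big(\gamma_k(t),\chi_k(t)\big).$$
For $t\ge1$ we have $x_k=\Gamma_k^*(v_k,v_{k-1})$. Hence $\alpha_kx_k=(v_k+\gamma_k)/2$ and $\beta_{k+1}x_{k+1}=(v_k+\chi_{k+1})/2$. This gives
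$$v_k(t+1)=\tfrac12W_k\big(\gamma_k(t)-\chi_{k+1}(t)\big),\qquad\mu_m=\langle v_0(1),v_0(m)\rangle,\qquad|v_0(1)|\le1. \tag{3}$$

## 3. The threshold: proof of Theorem 1(b)

### Failure

The following chain corresponds to the family of De Sa and Zhong, with a slightly different parameter. Let $n\ge m\ge3$ and $r=\frac n{n-1}\cos\frac\pi m$. Take scalars
$$a_0=1,\qquad a_1=r,\qquad b_1^2=1-\tfrac{n-2}{n}r^2\ge0,$$
and let all other maps be zero. Then (1) holds.

The recursion (2) acts on $(x_0,x_1)$ by a $2\times2$ matrix with determinant $r^2$ and trace $1-b_1^2+r^2=2r\cos(\pi/m)$. Its eigenvalues are $re^{\pm i\pi/m}$, so $\mu_m=-r^m$. Thus
$$C(n,m)\ge\Big(\frac n{n-1}\cos\frac\pi m\Big)^m. \tag{4}$$
This exceeds $1$ when $n<1/(1-\cos(\pi/m))$.

### Validity

Let $m\ge5$, and set
$$\theta=\frac\pi{m+2},\quad s_j=\sin j\theta,\quad s=s_1,\quad c=\cos\theta,\quad\lambda=2c-s^2,\quad\ell=m-1.$$
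Then $c\ge3/4$ and $\lambda\ge1$. Assume $n\ge2/s^2$. We use the weights
$$W_1=2/\lambda,\qquad W_k=1/\cos k\theta\quad(2\le k<m/2).$$
These are admissible. First, $\lambda/2\le1-s^2\le1-2/n$. Second, $(1-\cos x)/x$ increases on $(0,\pi/2]$, so $(1-\cos k\theta)/k\ge s^2\ge2/n$ for $2\le k<m/2$.

Abbreviate $e_t=v_0(t)$, $f_t=v_1(t)$ and $g_t=\gamma_1(t)$. By (3),
$$\chi_2(t)=g_t-\lambda f_{t+1},\qquad f_1=0,\qquad g_1=\lambda f_2.$$
We prove that $|e_m|\le|e_1|$. By (3) and Theorem 3, this gives $C(n,m)=1$.

#### Step 1: the levels $k\ge2$

We claim that for $2\le T\le\ell-1$,
$$\sum_{t=2}^T\frac{s_{t+1}}{s_{t-1}}\big(|f_t|^2-|\chi_2(t)|^2\big)\ge0. \tag{5}$$
Put $\omega_k(t)=\prod_{j=1}^{k-1}s_{t+j}/s_{t-j}$ if $2\le k\le t$ and $t+k\le m+2$, and $\omega_k(t)=0$ otherwise. We first show that for $2\le k\le t<T$,
$$\big(\omega_k(t+1)+\omega_{k+1}(t+1)\big)|v_k(t+1)|^2\le\omega_k(t)|\gamma_k(t)|^2+\omega_{k+1}(t)|\chi_{k+1}(t)|^2. \tag{6}$$
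If $t+k\ge m+2$ or $N_k=0$, the left side vanishes. Otherwise the product formula gives
$$\omega_k(t+1)+\omega_{k+1}(t+1)=2\cos k\theta\cdot\omega_k(t)\,s_{t+k}/s_t .$$
By (3) and the identity $2s_t\cos k\theta=s_{t+k}+s_{t-k}$, the left side of (6) equals
$$\omega_k(t)\,s_{t+k}\,\frac{|\gamma_k(t)-\chi_{k+1}(t)|^2}{s_{t+k}+s_{t-k}}.$$
For $k<t$, (6) now follows from $|\gamma-\chi|^2/(p+q)\le|\gamma|^2/p+|\chi|^2/q$. For $k=t$ it is an equality, because $s_0=0$ and $\chi_{t+1}(t)=0$.

Since $U_k$ is a contraction,
$$|v_k(t)|^2+|v_{k-1}(t)|^2-|\gamma_k(t)|^2-|\chi_k(t)|^2\ge0.$$
Multiply by $\omega_k(t)$ and sum over $2\le k\le t\le T$. By (6), all terms involving $v_k$ with $k\ge2$ are absorbed by the terms involving $\gamma_k$ and $\chi_{k+1}$. What remains implies (5).

#### Step 2: the levels $0$ and $1$

Here we use the symmetry of $U_0$ and $U_1$ as well as their contractivity. Let $\epsilon_1=5/4$, $\epsilon_\ell=3/4$, and $\epsilon_t=1$ otherwise. We claim that
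$$2\big(|e_1|^2-|e_m|^2\big)\ge F:=\sum_{t=1}^\ell\epsilon_t\big(|g_t|^2-|f_t|^2\big)+\frac12\sum_{t=2}^\ell\big(\langle g_{t-1},f_t\rangle-\langle g_t,f_{t-1}\rangle\big). \tag{7}$$
Put $\tau_t=(\gamma_0(t)+\chi_1(t))/2$. By (3),
$$U_0e_t=\tau_t+e_{t+1},\qquad U_1(f_t,e_t)=(g_t,\ \tau_t-e_{t+1}).$$
Contractivity gives
$$p_t:=|e_t|^2-|\tau_t+e_{t+1}|^2\ge0,\qquad q_t:=|e_t|^2-|\tau_t-e_{t+1}|^2\ge|g_t|^2-|f_t|^2 .$$
Apply the symmetry of $U_0$, and then of $U_1$, to the vectors at times $t-1$ and $t$. This gives
$$X_t:=\langle\tau_t,e_{t-1}\rangle-\langle\tau_{t-1},e_t\rangle=|e_t|^2-\langle e_{t-1},e_{t+1}\rangle=\tfrac12\big(\langle g_{t-1},f_t\rangle-\langle g_t,f_{t-1}\rangle\big).$$
Define
$$D_t=|e_t|^2-|e_{t+1}|^2=\tfrac12(p_t+q_t)+|\tau_t|^2,$$
$$J_t=\tfrac14D_t-\langle\tau_t,e_{t+1}\rangle=\tfrac38p_t-\tfrac18q_t+\tfrac14|\tau_t|^2 .$$
With $\delta_t=e_{t-1}-e_{t+1}$, the first two expressions for $X_t$ become
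$$X_t=\langle\tau_t,\delta_t\rangle+\langle\tau_t,e_{t+1}\rangle-\langle\tau_{t-1},e_t\rangle=\tfrac12|\delta_t|^2+\tfrac12(D_t-D_{t-1}).$$
Hence $|\tau_t-\delta_t/2|^2\ge0$ reads $|\tau_t|^2\ge X_t/2+J_t-J_{t-1}$. Summing over $2\le t\le\ell$,
$$\sum_{t=1}^\ell D_t\ge\frac12\sum_{t=1}^\ell(p_t+q_t)+|\tau_1|^2+J_\ell-J_1+\frac12\sum_{t=2}^\ell X_t\ge\frac12\sum_{t=1}^\ell\epsilon_tq_t+\frac12\sum_{t=2}^\ell X_t .$$
This proves (7). It remains to show that $F\ge0$.

#### Step 3: multipliers

For integers $t$, define the scalars
$$u_t=s_{t-1},\qquad\hat g_t=\lambda u_{t+1}-u_t=u_{t+2}-s^2u_{t+1},\qquad h_t=\hat g_t+\tfrac14(u_{t+1}-u_{t-1}).$$
Expanding gives
$$\big(\lambda h_{t-1}+\tfrac14\hat g_{t-1}\big)-(u_t+h_t)-\tfrac14\hat g_{t+1}=\lambda u_t(\lambda-2c+s^2)=0. \tag{8}$$
Since $(m+2)\theta=\pi$, we have $u_{\ell+j}=s_{4-j}$. Using $c\ge1-s^2$,
$$3\hat g_\ell-u_{\ell-1}=s(6c-5+11s^2-4s^4)>0,\qquad\hat g_{\ell+1}=s-s^2s_2>0. \tag{9}$$

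For $2\le t\le\ell$, let
$$w_t=h_t/u_t=\lambda c-1+(\lambda+\tfrac12)\,s\cot((t-1)\theta).$$
This decreases in $t$. By (9), $h_\ell\ge s_5/12+s_3/4=(cs_4+s_3)/6$. Since $s_3/s_4\ge3/4$, we get
$$w_t\ge w_\ell\ge c/6+1/8\ge1/4. \tag{10}$$

Next, $s_{t+1}/s_{t-1}=\cos2\theta+\sin2\theta\cot((t-1)\theta)$, and
$$(\lambda+\tfrac12)s\cos2\theta-(\lambda c-1)\sin2\theta=s/2>0.$$
So the positive ratio of $w_t$ to $s_{t+1}/s_{t-1}$ increases with the cotangent, and hence decreases in $t$. Abel summation of (5) gives
$$\sum_{t=2}^{\ell-1}w_t\big(|f_t|^2-|g_t-\lambda f_{t+1}|^2\big)\ge0.$$
Subtract this sum from $F$, substitute $g_1=\lambda f_2$, and minimize over $g_2,\dots,g_\ell$. We obtain
$$F\ge\Big(\frac{5\lambda^2}4+\frac\lambda2\Big)|f_2|^2+\sum_{t=2}^{\ell-1}\Psi_t-\frac34|f_\ell|^2-\frac1{12}|f_{\ell-1}|^2, \tag{11}$$
where
$$\Psi_t=w_t\lambda^2|f_{t+1}|^2-(1+w_t)|f_t|^2-\frac{|(4\lambda w_t-1)f_{t+1}+f_{t-1}|^2}{16(1+w_t)} .$$

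#### Step 4: positivity

Write the right side of (11) as $\sum_{t,t'=2}^\ell G_{tt'}\langle f_t,f_{t'}\rangle$ with $G$ symmetric. By (10) and $\lambda\ge1$, the off-diagonal entries of $G$ are nonpositive. The vector $u=(u_2,\dots,u_\ell)$ is positive, and the standard ground-state identity reads
$$\sum_{t,t'}G_{tt'}\langle f_t,f_{t'}\rangle=\sum_t\frac{(Gu)_t}{u_t}|f_t|^2-\sum_{t<t'}G_{tt'}u_tu_{t'}\Big|\frac{f_t}{u_t}-\frac{f_{t'}}{u_{t'}}\Big|^2 .$$
So it suffices to show that $(Gu)_t\ge0$ for every $t$.

The definitions give $(4\lambda w_t-1)u_{t+1}+u_{t-1}=4(1+w_t)\hat g_t$. Therefore $\Psi_t$ contributes
$$-\tfrac14\hat g_t,\qquad-(u_t+h_t),\qquad\lambda h_t+\tfrac14\hat g_t$$
to the entries $t-1$, $t$, $t+1$ of $Gu$, respectively. (Here $u_1=0$, and there is no entry $1$.) Thus $(Gu)_t$ is the left side of (8), apart from the following replacements at the boundary.

- For $t=2$, the term $\lambda h_1+\hat g_1/4=(\lambda^2+3\lambda/4)u_2$ is replaced by $(5\lambda^2/4+\lambda/2)u_2$. This is no smaller, since $\lambda\ge1$.
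- For $t=\ell-1$, the term $-\hat g_\ell/4$ is replaced by $-u_{\ell-1}/12$. This is larger, by (9).
- For $t=\ell$, the terms $-(u_\ell+h_\ell)-\hat g_{\ell+1}/4$ are replaced by $-3u_\ell/4$. This is larger, by (9) and (10).

Hence $Gu\ge0$ entrywise, so $F\ge0$ and $|e_m|\le|e_1|$. This proves Theorem 1(b). ∎

## 4. Four factors: proof of Theorem 1(c)

Let $m=4$ and $n\ge4$, and use the normal form with $W_1=2$. Put
$$\eta=a_0\xi,\quad R=a_0^*a_0,\quad P=I-Q_0,\quad q=Q_0\eta,\quad p=P\eta,\quad(g,h)=Q_1(0,\eta).$$
We have $0\preceq R\preceq I$. Since $Q_1\succeq Q_1^2$, the number $b=\langle\eta,h\rangle$ satisfies $b\ge|g|^2+|h|^2$. At time $2$,
$$e:=v_0(2)=q-h,\qquad v:=(v_1(2),v_0(2))=(2g,e).$$

By (2), the map $x(t)\mapsto x(t+1)$ is self-adjoint for the indefinite form $\sum_k(-1)^k\langle x_k,x_k'\rangle$. Hence
$$\mu_4=\sum_k(-1)^k|x_k(2)|^2=\langle e,Q_0e\rangle-\langle v,Q_1v\rangle+|x_2(2)|^2,\qquad|x_2(2)|\le2|g| .$$

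*Upper bound.* Positivity of $Q_1$ on $v-\frac12(0,\eta)$ gives $\langle v,Q_1v\rangle\ge2|g|^2+\langle e,h\rangle-b/4$. Using $\langle q,h\rangle=b-\langle p,h\rangle$,
$$\mu_4\le|q|^2-3\langle q,h\rangle+2|h|^2+2|g|^2+\tfrac b4\le|q|^2+3\langle p,h\rangle-\tfrac34|h|^2\le|q|^2+3|p|^2 .$$
The last expression is $\langle\xi,(R^3+3R(I-R)^2)\xi\rangle$. It is at most $1$, by the binomial expansion of $(R+(I-R))^3$.

*Lower bound.* Let $\chi=2h-\eta$. Then $|\chi|^2\le|\eta|^2-4|g|^2$ and $e=(U_0\eta-\chi)/2$. Since $U_0$ is a contraction commuting with $P$, we have $\langle e,Pe\rangle\le\langle\eta,P\eta\rangle+|\chi|^2$. Using $Q_1\preceq I$,
$$-\mu_4\le\langle e,Pe\rangle+4|g|^2\le\langle\eta,P\eta\rangle+|\eta|^2=\langle\xi,(2R-R^2)\xi\rangle\le1 .$$

So $C(n,4)=1$. For $m\ge5$, part (b) gives $N(m)>2m^2/\pi^2>m$. ∎

## 5. The best constant: proof of Theorem 2

Write $\phi(x)=-\frac12\log(1-x^2)$. This function is even and convex, and $\Phi'=\phi$.

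### 5.1 The upper bound

We enforce distinctness of the indices with an auxiliary tensor factor, in the spirit of the method of Pisier used in [AJZ]. The case $m=1$ is trivial, so let $m\ge2$.

Suppose $\sum A_i\preceq nI$ on $H$. The map $V:H\to H^n$ given by $Vx=(A_i^{1/2}x/\sqrt n)_i$ is a contraction, and so is $U=2VV^*-I$. Let $P_i$ be the coordinate projections of $H^n$. Then $A_i=nV^*P_iV$, and $P_iVV^*P_j=\frac12P_iUP_j$ for $i\ne j$. So for distinct indices,
$$A_{i_1}\cdots A_{i_m}=n^m2^{1-m}\,V^*P_{i_1}UP_{i_2}\cdots UP_{i_m}V .$$

Consider the space with an orthonormal basis indexed by the subsets of $[n]$. Let $\sigma_i$ send $S$ to $S\cup i$ if $i\notin S$, and to $0$ otherwise. Let $d_r$ be the normalized sum of all $r$-subsets, and fix $r=\lfloor(n-m)/2\rfloor$. Then $\langle d_{r+m},\sigma_{i_1}\cdots\sigma_{i_m}d_r\rangle$ vanishes if an index repeats. Otherwise it equals
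$$K=\binom{n-m}r\Big/\sqrt{\binom nr\binom n{r+m}}=\frac{\sqrt{(r+m)_m\,(n-r)_m}}{(n)_m}.$$
The operator $Z=\sum_iP_i\otimes\sigma_i$ is a contraction. For a unit vector $\xi$,
$$\big\langle V\xi\otimes d_{r+m},\ Z\,((U\otimes I)Z)^{m-1}(V\xi\otimes d_r)\big\rangle=2^{m-1}n^{-m}K\,(n)_m\,\langle\xi,E_m\xi\rangle .$$
Since $|\sigma_id_r|^2=(n-r)/n$ and $|\sigma_i^*d_{r+m}|^2=(r+m)/n$, the left side has modulus at most $\sqrt{(n-r)(r+m)}/n$. Therefore
$$C(n,m)\le\prod_{j=1}^{m-1}\frac{n}{2\sqrt{(r+j)(n-r-j)}}=\exp\sum_{j=1}^{m-1}\phi(t_j),\qquad t_j=\frac{2(r+j)-n}n .$$
The intervals $[t_j-\frac1n,t_j+\frac1n]$ have disjoint interiors and lie in $[-\frac mn,\frac mn]$. By convexity,
$$\sum_j\phi(t_j)\le\frac n2\int_{-m/n}^{m/n}\phi=n\Phi(m/n).$$

### 5.2 The lower bound in (a)

For $m\le2$ the bound follows from $C(n,m)\ge1$. Let $m\ge3$ and $d=\lfloor(m-1)/2\rfloor$.

Take the truncated chain with one-dimensional spaces and $W_k=n/(n-2k)$. Put $\alpha_0^2=(1+u)/2$ for a parameter $u\in[-1,1]$. Let every other map $\alpha_k,\beta_k$ between nonzero spaces equal $1/\sqrt2$. Then $U_0=u$, and $U_k$ swaps its two coordinates for $1\le k\le d$.

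By (3), $\mu_m$ is $2^{-m}(1+u)$ times a sum over walks $0=k_0,\dots,k_{m-1}=0$ on $\{0,\dots,d\}$. The allowed steps are $\pm1$ and a stationary step at $0$. (A stationary step at $d$ cannot occur, as it would need $2d+1>m-1$ steps when $m$ is odd, and has weight zero when $m$ is even.) Each walk has weight $\prod_tW_{k_t}$, multiplied by $-1$ for each down step and by $u$ for each stationary step.

Let $Z_d$ be the sum of $\prod_tW_{k_t}$ over Dyck paths of length $2d$.

- If $m$ is odd, then $|\mu_m|=2^{-m}Z_d$ at $u=0$.
- If $m$ is even, all terms in the coefficient of $u$ in $\mu_m$ have the same sign, so this coefficient has modulus at least $2^{-m}Z_d$. By Bernstein's inequality, $|p'(0)|\le m\max_{[-1,1]}|p|$ for every polynomial $p$ of degree at most $m$.

In both cases Theorem 3 gives
$$C(n,m)\ge\frac{Z_d}{4^{d+1}m}. \tag{12}$$

To estimate $Z_d$, sum over all unrestricted walks from $0$ with $p$ up steps and $q$ down steps:
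$$\sum_{\text{walks}}\ \prod_{t=0}^{p+q}\frac1{x-k_t}=\binom{p+q}p\prod_{k=-q}^p\frac1{x-k}.$$
This is a form of the known formula for iterated Wilson divided differences. It follows by induction on the last step, from
$$\tbinom{p+q-1}{p-1}(x-p)+\tbinom{p+q-1}{p}(x+q)=\tbinom{p+q}p(x-p+q).$$

Take $x=n/2$ and $p=q=d$, and extend $W_k=n/(n-2k)$ to negative $k$. The closed walks then have total weight $\binom{2d}dB$, where $B=\prod_{k=-d}^dW_k$.

Rotate each closed walk cyclically so that it starts at a minimum, and shift it to start at $0$. The result is a Dyck path of at least the same weight, because $W_k$ increases with $k$. Each Dyck path arises at most $2d$ times. Hence
$$Z_d\ge\frac1{2d}\binom{2d}dB\ge\frac{4^dB}{4d^{3/2}} .$$
Finally, $2d\ge m-2$, and $\phi(y/n)\le\frac12\log\frac m{m-y}$ for $0\le y<m$. Therefore
$$\log B=2\sum_{k=1}^d\phi(2k/n)\ge\int_0^{m-2}\phi(y/n)\,dy\ge n\Phi(m/n)-\log\frac{em}2 .$$
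With (12) and $d\le m/2$, this gives $C(n,m)\ge e^{n\Phi(m/n)}/(2\sqrt2\,e\,m^{7/2})$. Since $2\sqrt2\,e<8$, part (a) follows. ∎

### 5.3 Proof of (b)

To avoid the polynomial loss, we use a chain whose $m$-th moment is known exactly. Its coefficients come from a trigonometric form of the Gauss–Heine continued fraction. We verify what we need directly.

Let $s(x)=\sin(\pi x/m)$, and let $D$ be an integer with $1\le D\le m/100$. For a real parameter $c\notin\mathbb Z$ and $0\le k\le D$, put
$$u_k=\frac{s(c+D+k)\,s(c+k-1)}{s(c+2k-1)\,s(c+2k)},\qquad w_k=\frac{s(k)\,s(D+1-k)}{s(c+2k-2)\,s(c+2k-1)},$$
and set $w_{D+1}=0$. Write $[x]_j=s(x)s(x+1)\cdots s(x+j-1)$. For $0\le k\le\min(t,D)$, define
$$X_k(t)=\frac{[t-k+1]_k}{[1]_k}\,\frac{[c+D+k]_{t-k}}{[c+2k]_{t-k}},\qquad Y_k(t)=\frac{[t-k+1]_k}{[1]_k}\,\frac{[c+D+k+1]_{t-k}}{[c+2k+1]_{t-k}},$$
and let both be zero otherwise. Then
$$Y_k(t)=X_k(t)-w_{k+1}X_{k+1}(t),\qquad X_k(t+1)=Y_{k-1}(t)+u_kY_k(t). \tag{13}$$
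Indeed, after cancelling common factors, both equations are instances of
$$s(p+q)\,s(p+r)=s(p)\,s(p+q+r)+s(q)\,s(r).$$
The first has $(p,q,r)=(c+2k,\,D-k,\,t-k)$, and the second has $(p,q,r)=(k,\,t+1-k,\,c+k-1)$. Moreover,
$$X_0(m)=\frac{[c+D]_m}{[c]_m}=\frac{[c+m]_D}{[c]_D}=(-1)^D .$$

Consider the scalar recursion (2) with $a_k^2=\rho u_k$ and $b_k^2=\rho w_k$ for $k\le D$, and all other maps zero. Expand (2) and (13) over closed walks. Each up-and-down crossing of an edge contributes $a_k^2$ or $-b_k^2$ in (2), and $u_k$ or $-w_k$ in (13). Hence
$$\mu_m=\rho^mX_0(m)=(-1)^D\rho^m .$$
By continuity this also holds for integer $c$, provided the denominators of $u_k$ and $w_k$ do not vanish.

Choose $c\in(m/2,m)$ with $\cot(\pi c/m)=-m/(\pi n)$. For $|j|\le2D$,
$$\frac{s(c+j)}{s(c)}=\cos\frac{\pi j}m-\frac m{\pi n}\sin\frac{\pi j}m=1-\frac jn+O\Big(\frac{D^2}{m^2}\Big),$$
with an absolute implied constant. Both $s(c)$ and these ratios exceed $1/2$. Thus $u_k,w_k\ge0$, and
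$$u_k=1-\frac{D-2k}n+O\Big(\frac{D^2}{m^2}\Big),\qquad w_k=O\Big(\frac{D^2}{m^2}\Big).$$
So there is an absolute constant $K_0\ge50$ such that, for $0\le k\le D$,
$$\Big(1-\frac{2k}n\Big)u_k+\Big(1-\frac{2k-2}n\Big)w_k\le1-\frac Dn+K_0\frac{D^2}{m^2}.$$
Put $\varepsilon=1/(2K_0)$.

*Case $m^2\ge n/\varepsilon$.* Take $D=\lfloor\varepsilon m^2/n\rfloor$, so that $1\le D\le m/100$. Then (1) holds with $\rho=(1-\frac D{2n})^{-1}$. By Theorem 3,
$$\log C(n,m)\ge\frac{mD}{2n}\ge\frac{\varepsilon m^3}{4n^2}.$$

*Case $6n\le m^2<n/\varepsilon$.* Here $m\ge6$. Since $-x^{-2}\log\cos x$ is increasing on $(0,\pi/2)$, we have $-\log\cos(\pi/m)\le5.25/m^2$. By (4),
$$\log C(n,m)\ge\frac mn-\frac{5.25}m\ge\frac m{8n}\ge\frac{\varepsilon m^3}{8n^2}.$$

This proves (b) with $c_0=\varepsilon/8$. ∎

## References

[AJZ] W. Albar, M. Junge, M. Zhao, *Noncommutative versions of the arithmetic-geometric mean inequality*, arXiv:1703.00546.

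[DS] C. De Sa, *Random reshuffling is not always better*, NeurIPS 33 (2020).

[FM] Y. Filmus, E. Mossel, *Harmonicity and invariance on slices of the Boolean cube*, Probab. Theory Related Fields 175 (2019).

[GV] S. R. Garcia, J. Volčič, *A noncommutative generalization of Hunter's positivity theorem*, arXiv preprint, March 2025.

[LL] Z. Lai, L.-H. Lim, *Recht–Ré noncommutative arithmetic-geometric mean conjecture is false*, ICML 2020, PMLR 119, 5608–5617; arXiv:2006.01510.

[Liu] Z. Liu, *A graph-theoretic approach to matrix AM–GM: counterexamples and sharp exponential bounds*, arXiv:2611.07649.

[RR] B. Recht, C. Ré, *Toward a noncommutative arithmetic-geometric mean inequality: conjectures, case-studies, and consequences*, COLT 2012, PMLR 23, 11.1–11.24; arXiv:1202.4184.

[Zha] T. Zhang, *A note on the matrix arithmetic-geometric mean inequality*, Electron. J. Linear Algebra 34 (2018), 283–287.

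[Zho] Y. Zhong, *When the noncommutative AM-GM inequality holds*, arXiv:2610.04874.
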